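\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vphi}{\varphi}
\newcommand{\ten}{\otimes}
\newcommand{\hT}{\hat{\Theta}}
\newcommand{\PO}{\mc{P}_1(G)}
\newcommand{\C}{\mathbb{C}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Matrix Entries and the Asymptotic Quantum Birkhoff Conjecture]{Matrix Entries and the Asymptotic Quantum Birkhoff Conjecture for Group Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

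\begin{abstract} We give a short proof of the theorem of Crann and Neufang that a maximally extreme positive definite function on a finite group $G$, whose cyclic representation has dimension at least two, yields a counter-example to the asymptotic quantum Birkhoff conjecture. The proof reads off $\abs{G}^2$ matrix entries of a tensor power of the channel, and the only result it quotes is the compactness of the convex hull of a compact set in finite dimensions. It bounds the distance to the random unitary channels from below in the ordinary operator norm. For the example of Crann and Neufang on $S_3$, we show that this distance exceeds $1/30$ for every tensor power.\end{abstract}

\maketitle

\section{Introduction}

If $G$ is a finite group\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification} Primary: 43A35, 81P47; Secondary: 15A60, 46L07.\\[1ex] \emph{Keywords}: positive definite functions, Schur maps; random unitary channels, asymptotic quantum Birkhoff conjecture.} and $\vphi$ is a positive definite function on $G$ with $\vphi(e)=1$, then
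\begin{equation}\label{channel}\hT(\vphi)(x)=[\vphi(st^{-1})x_{st}]_{s,t\in G}\end{equation}
defines a bistochastic quantum channel on the matrices $x$ indexed by $G$. These channels come from the representation of Fourier multipliers in \cite{NRS}. Crann and Neufang showed that if such a channel is extreme, and the cyclic representation of $\vphi$ is not one-dimensional, then its tensor powers do not approach the random unitary channels \cite[Theorem 4.9]{CN}. It therefore violates the asymptotic quantum Birkhoff conjecture of \cite{SVW}, which was first refuted by Haagerup and Musat \cite{HM1}. The proof in \cite{CN} combines an extremality criterion from \cite{LS} with two results on maps that factor through finite von Neumann algebras \cite[Corollary 2.3 and Theorem 6.1]{HM1}.

More elementary routes are known. Haagerup and Musat \cite[Theorem 2.4]{HM2} and Yu, Duan and Xu \cite[\S V]{YDX} showed that every Schur channel which is not random unitary violates the conjecture. They turn an approximation of a tensor power into a random unitary approximation of the channel itself. This is done by compressing to a corner, averaging over diagonal unitaries, and replacing the resulting contractions by unitaries, with a norm estimate at each stage. Harris, Levene, Paulsen, Plosker and Rahaman \cite[\S3]{HLPPR} use a similar scheme, in the operator norm, for the tensor product of a Schur channel with a depolarizing channel. Another argument in \cite[\S IV]{YDX}, which also covers the channels considered here, estimates the fidelity between outputs on a maximally entangled state.

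The purpose of this note is to show that one can do without averaging, replacement of contractions, entangled inputs and factorizability. We never construct an approximating channel. We only observe that certain matrix entries of any random unitary channel form a point of one compact set $K$, which does not depend on the tensor power, and that extremality keeps the matrix $[\vphi(st^{-1})]$ out of $K$. The choice of entries is not new: the corner is the one used in \cite{HM2,YDX}, and the entries are those that survive the averaging (see \cite[Lemma 3.4]{HLPPR}). The simplification consists in working with these numbers alone.

Section 2 fixes notation, and section 3 contains the whole proof. Section 4, which is not needed for the theorem, gives a numerical bound for the group $S_3$.

\section{Preliminaries}

Let $G$ be a finite group of order $d$ with identity $e$. We index the standard basis $(\delta_s)$ of $\C^d$ and the matrix units $E_{st}=\delta_s\delta_t^*$ of $M_d(\C)$ by $G$. Inner products are linear in the first variable. For a linear map $\Phi$ on a matrix algebra we write $\norm{\Phi}=\sup_{\norm{x}\leq1}\norm{\Phi(x)}$, so that $\norm{\Phi}\leq\norm{\Phi}_{cb}$.

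A \emph{bistochastic channel} is a unital, trace preserving, completely positive map, and $\mc{BIS}_d$ denotes the convex set of such maps on $M_d(\C)$. A channel is \emph{random unitary} if it is a convex combination of unitary conjugations $x\mapsto UxU^*$. Let $\mc{RU}_n$ be the compact set of random unitary channels on $M_d(\C)^{\ten n}$. A channel $\Phi\in\mc{BIS}_d$ \emph{satisfies the asymptotic quantum Birkhoff conjecture} (AQBC) if
\begin{equation*}\lim_{n\rightarrow\infty}\ \inf_{\Psi\in\mc{RU}_n}\norm{\Phi^{\ten n}-\Psi}_{cb}=0.\end{equation*}

The \emph{Schur map} of $C\in M_d(\C)$ is the linear map given by $S_C(E_{st})=C_{st}E_{st}$. It depends linearly on $C$ and determines $C$. For $z\in\C^d$ and $zz^*=[z_s\overline{z_t}]$ we have
\begin{equation}\label{rankone}S_{zz^*}(x)=\mathrm{diag}(z)\,x\,\mathrm{diag}(z)^*.\end{equation}
A \emph{correlation matrix} is a positive semi-definite matrix whose diagonal entries equal one. Its Schur map is a bistochastic channel.

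Let $\PO$ be the set of positive definite functions with $\vphi(e)=1$. A \emph{cyclic representation} of $\vphi\in\PO$ is a unitary representation $\pi$ on a space $H_\pi$ of dimension $d_\pi$, together with a cyclic vector $\xi$, such that $\vphi(s)=\la\pi(s)\xi,\xi\ra$. By (\ref{channel}), $\hT(\vphi)$ is the Schur map of the correlation matrix $C_\vphi=[\vphi(st^{-1})]$. If $X:\C^d\rightarrow H_\pi$ is given by $X\delta_s=\pi(s)^*\xi$, then $C_\vphi=X^*X$. Since $\xi$ is cyclic, $X$ is onto, and so
\begin{equation}\label{rank}\mathrm{rank}\,C_\vphi=d_\pi.\end{equation}

\begin{defn}[\cite{CN}] We call $\vphi\in\PO$ \emph{maximally extreme} when $\hT(\vphi)$ is an extreme point of $\mc{BIS}_d$.\end{defn}

\section{Failure of the Asymptotic Quantum Birkhoff Conjecture}

For $C\in M_d(\C)$, put
\begin{equation*}\gamma(C)=\min_{B\in K}\,\max_{s,t\in G}\,\abs{C_{st}-B_{st}},\qquad\text{where}\quad K=\mathrm{conv}\{zz^* : z\in\C^d,\ \abs{z_s}\leq1\text{ for all }s\}.\end{equation*}
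The set $K$ is compact, being the convex hull of a compact subset of a finite-dimensional space. Thus $\gamma(C)=0$ only if $C\in K$.

\begin{prop}\label{entries} Let $C$ be a correlation matrix. Then $\norm{S_C^{\ten n}-\Psi}\geq\gamma(C)$ for all $n\geq1$ and all $\Psi\in\mc{RU}_n$.\end{prop}

\begin{proof} Let $\eta_s=\delta_s\ten\delta_e^{\ten(n-1)}$. For a linear map $\Phi$ on $M_d(\C)^{\ten n}$, define $R(\Phi)\in M_d(\C)$ by
\begin{equation*}R(\Phi)_{st}=\la\Phi(\eta_s\eta_t^*)\eta_t,\eta_s\ra.\end{equation*}
Then $R$ is linear and $\abs{R(\Phi)_{st}}\leq\norm{\Phi}$. Since $\eta_s\eta_t^*=E_{st}\ten E_{ee}^{\ten(n-1)}$ and $C_{ee}=1$, we have $R(S_C^{\ten n})=C$. If $U$ is unitary, then $R(U(\cdot)U^*)=zz^*$ with $z_s=\la U\eta_s,\eta_s\ra$, and $\abs{z_s}\leq1$. Hence $R(\Psi)\in K$, and
\begin{equation*}\gamma(C)\leq\max_{s,t}\,\abs{R(S_C^{\ten n}-\Psi)_{st}}\leq\norm{S_C^{\ten n}-\Psi}.\qedhere\end{equation*}\end{proof}

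We now obtain \cite[Theorem 4.9]{CN}, with a lower bound valid for every $n$.

\begin{thm}\label{main} Let $G$ be a finite group, and let $\vphi\in\PO$ be maximally extreme with a cyclic representation of dimension $d_\pi\geq2$. Then
\begin{equation*}\norm{\hT(\vphi)^{\ten n}-\Psi}_{cb}\geq\norm{\hT(\vphi)^{\ten n}-\Psi}\geq\gamma(C_\vphi)>0\end{equation*}
for all $n\geq1$ and all $\Psi\in\mc{RU}_n$. In particular, $\hT(\vphi)$ does not satisfy the AQBC.\end{thm}

\begin{proof} By Proposition \ref{entries}, it suffices to show that $C_\vphi\notin K$. Suppose that $C_\vphi=\sum_kp_kz_kz_k^*$, where $p_k>0$, $\sum_kp_k=1$, and each $z_k$ has coordinates of modulus at most one. The diagonal entries of $C_\vphi$ equal one, so all these coordinates have modulus exactly one. By (\ref{rankone}), $\hT(\vphi)=\sum_kp_kS_{z_kz_k^*}$ is then a convex combination of unitary conjugations. Extremality forces $C_\vphi=z_1z_1^*$, so $d_\pi=1$ by (\ref{rank}), a contradiction.\end{proof}

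The same lines recover the general criterion of \cite{HM2,YDX}.

\begin{cor}\label{schur} Let $C$ be a correlation matrix. Then $S_C$ satisfies the AQBC if and only if it is random unitary.\end{cor}

\begin{proof} If $S_C$ satisfies the AQBC, then $C\in K$ by Proposition \ref{entries}. As above, the diagonal of $C$ shows that $S_C$ is random unitary. Conversely, tensor powers of a random unitary channel are random unitary.\end{proof}

\begin{remark} The correlation matrices in $K$ are exactly the convex combinations of rank one correlation matrices, and it is a result of O'Meara and Pereira \cite[Theorem 5]{OP} that these correspond to the random unitary Schur channels. Allowing $\abs{z_s}<1$ in the definition of $K$ is what removes the replacement step of the earlier proofs. The diagonal entries of $U$ are left as they are, and unimodularity is only needed once the error is zero, when it is automatic.\end{remark}

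\section{An Explicit Bound}

Any linear functional separating $C_\vphi$ from $K$ gives a lower bound for $\gamma(C_\vphi)$. We use $B\mapsto\tr(C_\vphi B)$ for the function shown to be maximally extreme in \cite[Example 4.7]{CN}. The calculation does not rely on its extremality.

\begin{example} Let $G=S_3$ and $\omega=e^{2\pi i/3}$. Let $\vphi(s)=\la\pi(s)\xi,\xi\ra$, where
\begin{equation*}\pi(123)=D=\begin{pmatrix}\omega&0\\0&\overline{\omega}\end{pmatrix},\qquad\pi(12)=F=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\xi=\frac{1}{\sqrt{10}}\begin{pmatrix}i\\3\end{pmatrix},\end{equation*}
and write $C=C_\vphi=X^*X$. Since $F\xi\perp\xi$, the six columns of $X$ form three orthonormal bases $\{D^j\xi,D^jF\xi\}$, $j=0,1,2$, of $\C^2$. Thus $XX^*=3I_2$ and $\sum_{s,t}\abs{C_{st}}^2=\tr(C^2)=18$. Each row of $C$ contains a zero, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{l1}\sum_{s,t}\abs{C_{st}}\leq\sqrt{30\cdot18}<24.\end{equation}

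Let $v\in\C^2$ be a unit vector. Put $h=\abs{v_2}^2-\abs{v_1}^2$ and $w=2i\overline{v_1}v_2$, so that $h^2+\abs{w}^2=1$. Then
\begin{equation*}a_j:=2\abs{\la D^j\xi,v\ra}^2-1=\tfrac45h+\tfrac35\,\mathrm{Re}(\omega^{2j}w),\qquad\text{whence}\quad\sum_{j=0}^2a_j^2=\tfrac{48}{25}h^2+\tfrac{27}{50}\abs{w}^2\geq\tfrac{27}{50}.\end{equation*}
By orthonormality $\abs{\la D^jF\xi,v\ra}^2=(1-a_j)/2$, and therefore
\begin{equation*}\big(\abs{\la D^j\xi,v\ra}+\abs{\la D^jF\xi,v\ra}\big)^2=1+\sqrt{1-a_j^2}\leq2-\tfrac12a_j^2.\end{equation*}
If $\abs{z_s}\leq1$ for all $s$, the triangle and Cauchy--Schwarz inequalities now yield
\begin{equation*}\abs{\la Xz,v\ra}^2\leq3\sum_{j=0}^2\big(2-\tfrac12a_j^2\big)\leq18-\tfrac{81}{100}.\end{equation*}
As $v$ was arbitrary, $\tr(Czz^*)=\norm{Xz}^2\leq18-\frac{81}{100}$. Hence $\tr(C(C-B))\geq\frac{81}{100}$ for every $B\in K$, and (\ref{l1}) gives $\gamma(C)>\frac{81}{2400}>\frac1{30}$. By Proposition \ref{entries},
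\begin{equation*}\norm{\hT(\vphi)^{\ten n}-\Psi}>\tfrac{1}{30}\qquad\text{for all }n\geq1\text{ and }\Psi\in\mc{RU}_n.\end{equation*}\end{example}

\section{Outlook}

Our argument is specific to Schur maps, and Corollary \ref{schur} cannot be extended to all bistochastic channels: Mendl and Wolf found one that is not random unitary although its tensor square is \cite{MW}. We also do not reprove that the channels in Theorem \ref{main} are non-factorizable, which is an intermediate step in \cite{CN} and is not needed for the theorem. Finally, the bound $\gamma(C_\vphi)$ comes from a single tensor factor. It would be interesting to know how much larger the distance from $\hT(\vphi)^{\ten n}$ to $\mc{RU}_n$ becomes as $n$ grows.

\end{document}
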